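\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cm}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}

\title{Total Colorings of Powers of Cycles:\\ A Proof of the Campos--de Mello Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2007, Campos and de Mello conjectured that, for $k\geq 2$ and $n\geq 2k+2$, the $k$th power of the $n$-cycle has total chromatic number $2k+2$ if $n$ is odd and $n<3(k+1)$, and $2k+1$ otherwise. The conjecture was known for $k\leq 4$. We prove it for every $k\geq 5$ and every $n$, which determines the total chromatic number of all powers of cycles. The central difficulty is odd $n$ that is only a small multiple of $k$, where every color must be used on a vertex. We handle it by building colored pieces, of almost every odd length from $3k+3$ to $6k+3$, that can be joined around a cycle in any order.
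\end{abstract}

\section{Introduction and Outline}

A \emph{total coloring} of a graph $G$ colors its vertices and edges so that adjacent or incident elements receive different colors. The least number of colors needed is the \emph{total chromatic number} $\chi''(G)$. If $G$ has maximum degree $\Delta$, then $\chi''(G)\geq\Delta+1$, and the Total Coloring Conjecture of Behzad \cite{Beh} and Vizing \cite{Viz} asserts that $\chi''(G)\leq\Delta+2$. A graph is \emph{Type 1} if $\chi''(G)=\Delta+1$ and \emph{Type 2} if $\chi''(G)=\Delta+2$. Telling the two apart is NP-hard even for regular bipartite graphs (McDiarmid and S\'anchez-Arroyo \cite{MS}).

This paper concerns a basic family of circulant graphs. The \emph{$k$th power of the $n$-cycle}, written $C_n^k$, has vertex set $\Z_n$, and two vertices are adjacent when their distance around the cycle is at most $k$. For $k=1$ it is a cycle and for $n\leq 2k+1$ it is complete; both cases are classical (see Yap \cite{Yap}). For the remaining graphs, which are $2k$-regular, Campos and de Mello proposed the following.

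\begin{conj}[Campos and de Mello \cite{CM07}]\label{conj}
Let $k\geq2$ and $n\geq 2k+2$. Then $C_n^k$ is Type 2 if $n$ is odd and $n<3(k+1)$, and it is Type 1 otherwise.
\end{conj}

Our main result is that Conjecture \ref{conj} is true. We give constructions for all $k\geq5$; the cases $k\leq4$ are published results.

The threshold $3(k+1)$ comes from parity. With only $2k+1$ colors, every color occurs at every vertex, either on the vertex or on an incident edge. When $n$ is odd, each color is therefore used on an odd number of vertices, and some color needs three pairwise nonadjacent ones. The same fact explains why odd orders are hard. For even $n$, one can color all the vertices with some of the colors and leave a regular graph to be split into perfect matchings. For odd $n$ no color can be set aside in this way.

We use the following example as a model. These five sets are the color classes of a total coloring of $C_9^2$:
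\begin{gather*}
\{2,5,8;\ 13,46,79\},\qquad \{1,4,7;\ 23,56,89\},\\
\{3;\ 45,67,81,92\},\qquad\{6;\ 78,91,24,35\},\qquad\{9;\ 12,34,57,68\}.
\end{gather*}
Each class cuts the cycle into intervals. It fills each interval either with concentric elements, such as $2$ and $13$, or with edges of equal length, such as $24$ and $35$. We decompose $C_n^k$ into interval pieces of these two kinds. Finding a coloring then becomes the problem of routing $2k+1$ tracks through the pieces so that each closes up after one turn. This routing problem splits into small parts whose size does not depend on $k$.

\subsection{Outline}

Section \ref{sec:back} reviews earlier work and states the results we use. In Section \ref{sec:main} we state Theorem \ref{thm:main} and deduce it from five lemmas. The main one, Lemma \ref{lm:tech}, is proved in Section \ref{sec:tech}. It gives every odd order $n\geq3k+3$ except one value near $3k$ for each $k$ and three individual graphs. Section \ref{sec:tight} treats the value near $3k$. Section \ref{sec:even} treats the remaining even orders and the Type 2 graphs. Four small graphs are left to the appendix.

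\section{Background}\label{sec:back}

Giving the edge $\{u,v\}$ the color $u+v$ and the vertex $v$ the color $2v$, modulo $2k+1$, shows that $C_n^k$ is Type 1 when $2k+1$ divides $n$. Campos and de Mello \cite{CM07} proved this, and they proved $\chi''(C_n^k)\leq 2k+2$ for even $n$. Prajnanaswaroopa, Geetha, Somasundaram, Fu, and Narayanan \cite{PGSFN} and Prajnanaswaroopa, Geetha, and Somasundaram \cite{PGS} found further Type 1 graphs of even order under divisibility conditions. Their method is to color a subgraph totally and split the rest into perfect matchings, and we follow that plan in Section \ref{sec:even}.

The closest earlier work is that of Zorzi, de Figueiredo, Machado, Zatesko, and Souza \cite{Z}. They showed that the graphs conjectured to be Type 1 are \emph{conformable}, meaning that they pass the parity test of Chetwynd and Hilton \cite{CH}. They also developed a technique for composing colorings of shorter powers of cycles. With it they showed that only finitely many $n$ fail to give a Type 1 graph for each even $k$ and for $k\in\{3,5,7\}$. We too compose shorter pieces, although our pieces and the condition for joining them are different.

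Two recent preprints address general graphs. One proves the Total Coloring Conjecture for sufficiently large maximum degree \cite{Multi}, which does not decide the type. The other announces a proof of the Conformability Conjecture \cite{Conf}. That conjecture concerns graphs whose maximum degree exceeds half their order, so it overlaps with Conjecture \ref{conj} when $n<4k$. We use neither preprint.

We do use K\H{o}nig's theorem, that a regular bipartite graph decomposes into perfect matchings, and the following two results.

\begin{thm}[Campos and de Mello \cite{CM03}; Zorzi et al.\ \cite{Z}]\label{thm:small}
Conjecture \ref{conj} holds for $k=2$ and for $k\in\{3,4\}$.
\end{thm}

\begin{thm}[Hilton and Hind \cite{HH}]\label{thm:HH}
If a graph $G$ has $n$ vertices and maximum degree $\Delta\geq 3n/4$, then $\chi''(G)\leq\Delta+2$.
\end{thm}

\section{The Main Theorem}\label{sec:main}

\subsection{Preliminaries: Notation and Lemmas}

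\begin{thm}\label{thm:main}
For $k\geq2$ and $n\geq2k+2$,
\[
\chi''(C_n^k)=\begin{cases}2k+2,& n\text{ odd and }n<3(k+1),\\ 2k+1,&\text{otherwise.}\end{cases}
\]
\end{thm}

Throughout, write
\[
k=2s+\kappa\quad(\kappa\in\{0,1\}),\qquad q=2k+1,\qquad m_0=k+1+\kappa=q-2s.
\]
Thus $m_0$ is the least odd integer greater than $k$.

We put a loop at each vertex and regard the color of a vertex as the color of its loop. A \emph{cover} of a vertex set $X$ is a set of edges and loops that meets each vertex of $X$ once and meets no other vertex. A \emph{class} is a cover of $\Z_n$ whose loops are pairwise more than $k$ apart. Each vertex meets $q$ edges and loops, so $C_n^k$ is Type 1 exactly when its edges and loops can be partitioned into classes.

We draw the vertex $v$ at the point $v-\frac12$. For integers $a\leq b$, the interval $[a,b]$ then contains the vertices $a+1,\dots,b$. The \emph{length} of an edge is the distance between its ends, and a loop has length $0$. The edge $\{u,u+d\}$, where $d\leq k$, has \emph{left end} $u$ and \emph{spans} the points $u,\dots,u+d-1$. We use two kinds of covers.
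\begin{itemize}
\item For $0\leq b-a\leq k+1$, the \emph{nest} on $[a,b]$ consists of the edges and loops $\{u,v\}$ in this interval with $u+v=a+b+1$. It has \emph{size} $b-a$ and \emph{center} $(a+b)/2$. A nest of odd size has one loop, at its center, and a nest of even size has none. Nests with different centers are disjoint.
\item For $1\leq d\leq k$, the \emph{$d$-ladder} at an integer point $\mu$ consists of the $d$ edges of length $d$ that span $\mu$. It covers $[\mu-d,\mu+d]$.
\end{itemize}

We first record the known lower bound.

\begin{cm}\label{cm:lower}
If $n$ is odd and $2k+2\leq n<3(k+1)$, then $C_n^k$ is not Type 1.
\end{cm}

\begin{proof}
A class has an odd number of loops and has room for at most two. So $q$ classes contain only $q<n$ loops.
\end{proof}

Call an integer \emph{basic} if it is one of the following:
\begin{itemize}
\item $q$;
\item $2m$, where $m$ is odd and $m_0\leq m\leq q$;
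\item $3m+2i$, where $m$ is odd, $i\in\{0,1,2\}$, $m_0\leq m\leq q-2i$, and $(m,i)\neq(k+1,1)$.
\end{itemize}
Our technical lemma says that these lengths can be combined freely.

\begin{lm}\label{lm:tech}
Let $k\geq4$. If $n\geq2k+2$ is a sum of basic integers, then $C_n^k$ is Type 1.
\end{lm}

The other four lemmas deal with what is left.

\begin{lm}\label{lm:tight}
Let $k\geq5$. If $k$ is even then $C_{3k+5}^k$ is Type 1, and if $k$ is odd then $C_{3k+4}^k$ is Type 1.
\end{lm}

\begin{lm}\label{lm:even}
Let $k\geq5$. Then $C_n^k$ is Type 1 if {\rm(a)} $4\mid n$ and $2k+2\leq n\leq4k$, or {\rm(b)} $n=4g+2$ with $k+1\leq g\leq3s$.
\end{lm}

\begin{lm}\label{lm:spor}
The graphs $C_{30}^5$, $C_{31}^5$, $C_{37}^6$, and $C_{43}^7$ are Type 1.
\end{lm}

\begin{lm}\label{lm:two}
If $k\geq5$, $n$ is odd, and $2k+3\leq n\leq3k+2$, then $\chi''(C_n^k)\leq2k+2$.
\end{lm}

\subsection{Proof of Theorem \ref{thm:main}}

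\begin{proof}[Proof (of Theorem \ref{thm:main})]
By Theorem \ref{thm:small}, assume $k\geq5$. Claim \ref{cm:lower} and Lemma \ref{lm:two} settle odd $n<3(k+1)$, so assume that $n$ is even or $n\geq3k+3$.

The basic integers of the second kind are the numbers $2q-2J$ with $J$ even and $0\leq J\leq2s$. Those of the third kind are the numbers $3q-2J$ with $J\in\{0,2,3,\dots,3s\}$, except $J=3s-1$ when $k$ is even. Put $J^*=3s-2+2\kappa$, so that $J^*\geq 6$ and all of $0,2,3,\dots,J^*$ occur. Adding one integer of each of these two kinds and copies of $q$, we see that
\begin{equation}\label{eq:sum}
aq-2J\text{ is a sum of basic integers if }a\geq5,\ 0\leq J\leq J^*+2s,\text{ and }J\neq1.
\end{equation}

Now write $n=aq-2J$ with $0\leq J\leq2k$. Then $a\geq2$.

\emph{Case 1: $a=2$.} If $4\mid n$, use Lemma \ref{lm:even}(a). Otherwise $n$ is basic, and Lemma \ref{lm:tech} applies.

\emph{Case 2: $a\geq3$ and $J=1$.} Here $n=(a+2)q-2(2k+2)$, and $2k+2\leq6s$. If $a\geq4$, then $n$ is a sum of three basic integers of the second kind and copies of $q$. If $a=3$ and $s\geq4$, then $2k+2\leq J^*+2s$ and \eqref{eq:sum} applies. There remains $n=6k+1$ with $k\in\{5,6,7\}$, which is in Lemma \ref{lm:spor}.

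\emph{Case 3: $a=3$ and $J\neq1$.} Since $n\geq3k+3$, we have $J\leq3s+\kappa$. So $n$ is basic unless $k$ is even and $J=3s-1$, or $k$ is odd and $J=3s+1$. These are the two orders in Lemma \ref{lm:tight}.

\emph{Case 4: $a=4$ and $J\neq1$.} If $J\leq J^*$, then $n-q$ is basic. Otherwise $4k+4\leq n\leq10s+6+4\kappa$. If $4\mid n$, then $C_{n/2}^k$ is Type 1 by Case 1, and we repeat its coloring twice around the cycle. If not, then $n=4g+2$ with $k+1\leq g\leq\lfloor5s/2\rfloor+1+\kappa$. This gives $g\leq3s$, so that Lemma \ref{lm:even}(b) applies, unless $(n,k)=(30,5)$. That graph is in Lemma \ref{lm:spor}.

\emph{Case 5: $a\geq5$ and $J\neq1$.} Since $2k\leq J^*+2s$, statement \eqref{eq:sum} applies.
\end{proof}

\section{Proof of the Technical Lemma}\label{sec:tech}

We prove Lemma \ref{lm:tech} in three steps. We first decompose the graph into \emph{routes}. We then give a condition under which groups of routes can be joined. Finally we verify that condition for each basic length. We work on the line and repeat everything with period $n$.

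\subsection{Cells and Routes}

A \emph{cell} has parameters $(e,\eps)$, with $0\leq e\leq s$, $\eps\in\{0,1\}$, and $\eps\leq e$. Its \emph{length} and \emph{height} are
\[
m=m_0+2e,\qquad h=\kappa+2e,\qquad\text{so that}\qquad m=k+h+1.
\]
We lay cells of total length $n$ end to end. A cell running from the integer $p$ to $p+m$ has its \emph{hub} at $\mu=p+e+\eps$.

The \emph{ports} are the integers $1,\dots,k$ and one extra port, which is $0$ if $k$ is even and $k+1$ if $k$ is odd. To enter the cell at port $y$ is to start at the point $p-y$, and to leave at port $y$ is to end at $p+m-y$. Each port $y\in\{1,\dots,k\}$ has two \emph{roles}, $(y,\text{early})$ and $(y,\text{late})$. The extra port has only the late role. So there are $q$ roles.

A \emph{straight route} at port $y$ covers $[p-y,p+m-y]$ by a nest of some size $\lambda$ followed by a nest of size $m-\lambda$. It has exactly one loop. We call it early if $\lambda$ is odd and late if $\lambda$ is even. To define the routes of the cell at port $y$, let $d=y+e+\eps$ be the distance from $p-y$ to the hub.
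\begin{itemize}
\item If $d\leq h$, there is one straight route for each role at $y$, with $\lambda\in\{h,h+1\}$.
\item If $d>k$, there is one straight route for each role at $y$, with $\lambda\in\{k,k+1\}$.
\item If $h<d\leq k$, the port is \emph{active}. Its two routes are the straight route with $\lambda=d$ and the $d$-ladder at the hub.
\end{itemize}
The active ports form the integer interval $[\kappa+e-\eps+1,\ k-e-\eps]$. The ladder that enters at port $y$ leaves at port $m_0-2\eps-y$. This map reverses the interval of active ports and has no fixed point.

\begin{prop}\label{prop:part}
The routes of all the cells partition the edges and loops of $C_n^k$.
\end{prop}

\begin{proof}
The hubs neighboring $\mu$ lie at or before $p-m_0$ and at or after $p+m$. In particular, hubs are at least $m_0$ apart, and no edge spans two of them. So the ladders contain, once each, exactly those edges that span a hub and are longer than the height of its cell.

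Assign to the cell the midpoints in $(p-m_0/2,\ p+m-m_0/2]$. These are the points $\mu-t/2$ with $2\eps-m\leq t<2\eps+m$. An edge with such a midpoint spans no other hub, and it spans $\mu$ exactly when its length exceeds $|t|$. Hence the elements with this midpoint that are not in ladders are those of length at most $\min\{k,\max\{|t|,h\}\}$. They form a nest $N_t$. Its size $\lambda(t)$ is the integer in $[h,k+1]$ that has the parity of $t$ and is closest to $|t|$.

Let $2\eps\leq t<2\eps+m$. Then $\lambda(t)+\lambda(t-m)=m$. For $t\leq m$ this holds because $x\mapsto m-x$ reverses $[h,k+1]$. For $t=m+1$ the two sizes are the largest even and the smallest odd integer of that interval. So $N_t$ and $N_{t-m}$ cover adjacent intervals of total length $m$, starting at distance $(t+\lambda(t))/2$ before the hub. It remains to identify these $m$ pairs with the straight routes.

Given a straight route, put $t=2d-\lambda$. The definitions give
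\[
2\eps\leq t\leq h\ \text{ if }d\leq h,\qquad t=d\ \text{ if }h<d\leq k,\qquad k+1\leq t<2\eps+m\ \text{ if }d>k.
\]
(At the extra port we use that $\lambda$ is even.) In each case $\lambda(t)=\lambda$, so the route is $N_t\cup N_{t-m}$. Since $t$ determines $\lambda$ and $d$, different routes give different values of $t$. There are $q-(k-h)=m$ straight routes, so every pair occurs once.
\end{proof}

\subsection{Joining Strips}

A \emph{strip} is a sequence of consecutive cells. A \emph{track} through it consists of one route from each cell, each starting where the previous one ends. The \emph{lead} of a track is the distance from its start to its first loop, and its \emph{tail} is the distance from its last loop to its end. Both are infinite if it has no loop. Put
\[
\rho(y,\text{early})=\frac y2,\qquad\rho(y,\text{late})=\frac{k+y}2.
\]
A track \emph{fits} the role $(y,\tau)$ if it enters and leaves at port $y$, its loops are more than $k$ apart, its lead is at least $\rho(y,\tau)$, and its tail is greater than $k-\rho(y,\tau)$. We use the same terms for any cover of the same interval. A strip is \emph{good} if the union of its routes can be partitioned into $q$ covers, one fitting each role.

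\begin{cm}\label{cm:join}
If $n\geq 2k+2$ is a sum of lengths of good strips, then $C_n^k$ is Type 1.
\end{cm}

\begin{proof}
Lay the strips end to end. For each role, the union of the covers that fit it is a cover of $\Z_n$. Two successive loops on opposite sides of a boundary between strips are separated by at least a tail plus a lead, which exceeds $k$. So these unions are classes. They partition the edges and loops by Proposition \ref{prop:part}.
\end{proof}

\begin{cm}\label{cm:straight}
A straight route fits its own role. Hence so does any track made of straight routes with the same role. Every straight route at port $y$ has lead at least $y/2$ and tail at least $(k+1-y)/2$.
\end{cm}

\begin{proof}
We first check that $y\leq\lambda\leq y+h$. Since $e+\eps\leq h$, we have $y\leq d\leq y+h$, which settles the active case. If $d\leq h$, then $y\leq\lambda\leq h+1$, and $\lambda=h$ when $y=0$. If $d>k$, then $k\leq\lambda\leq d$, and $\lambda=k+1$ when $y=k+1$.

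Thus $\lambda\geq y$ and $m-\lambda\geq k+1-y$. An early route has lead $\lambda/2\geq y/2$ and tail $m-\lambda/2\geq k+1-y/2$. A late route has lead $(m+\lambda)/2\geq(k+1+y)/2$ and tail $(m-\lambda)/2\geq(k+1-y)/2$.
\end{proof}

\subsection{Good Strips of Every Basic Length}

Write $\bar y=m_0-y$. The cell $(s,0)$ has length $q$ and no active port, so it is a good strip by Claim \ref{cm:straight}. Two copies of the cell $(e,0)$ form a good strip of length $2m$. Indeed, follow each straight route by its copy, and follow the ladder from $y$ to $\bar y$ by the ladder from $\bar y$ to $y$. The latter track has no loop, so it fits whichever role at $y$ is still free. The next proposition therefore completes the proof of Lemma \ref{lm:tech}.

\begin{prop}\label{prop:three}
Every basic integer $3m+2i$ of the third kind is the length of a good strip.
\end{prop}

\begin{proof}
Let $m=m_0+2e$. Let $\eps=1$ if $i=1$, and $\eps=0$ otherwise. Take the three cells
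\[
(e,0),\qquad(e+i,\eps),\qquad(e,0).
\]
The active ports of the outer cells and of the middle cell are, respectively,
\[
A=[\kappa+e+1,\ k-e]\quad\text{and}\quad A'=[\kappa+e+i-\eps+1,\ k-e-i-\eps]\subseteq A.
\]
As $i+\eps$ is even, the straight route at a port of $A'$ has the same role in all three cells. The middle ladders lead from $y$ to $y^*=m_0-2\eps-y$.

Choose $Y\subseteq A'$ containing one port from each pair $\{y,y^*\}$. If $\eps=1$, choose the ports of $A'$ congruent to $0$ or $m_0$ modulo $4$. This takes one port from each pair, and no two chosen ports differ by $2$. Form the following tracks.
\begin{enumerate}
\item For each straight route of the first cell at a port outside $Y$: the three straight routes with its role.
\item For each $y\in Y\cup(A\setminus A')$: the ladder from $\bar y$ to $y$, the middle straight route at $y$ not used in (1), and the ladder from $y$ to $\bar y$.
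\item For each $y\in Y$, a track $U_y$: the straight route at $y$, the ladder from $y$ to $y^*$, and the ladder from $y^*$ to $y+2\eps$.
\item For each $y\in Y$, a track $V_y$: the ladder from $y+2\eps$ to $y^*$, the ladder from $y^*$ to $y$, and the straight route at $y$.
\end{enumerate}
Every route is used exactly once.

A track in (1) fits its role by Claim \ref{cm:straight}. A track in (2) has one loop. Its lead is at least $2\bar y+y/2\geq(k+\bar y)/2$, and its tail is at least $(k+1-y)/2+2y>k-\bar y/2$. So it fits both roles at $\bar y$. The two ladders of $U_y$ cover at least $2m_0$ vertices, as do those of $V_y$. If $\eps=0$, it follows from Claim \ref{cm:straight} that $U_y$ fits $(y,\text{early})$ and $V_y$ fits $(y,\text{late})$.

If $\eps=1$, then $U_y$ and $V_y$ do not return to their ports, and we repair them by exchanging nests at the outer hubs. In this case $m\geq k+2$. Let $y\in Y$ and $d=y+e$. Since $y+2\in A\setminus Y$, there is one track $W$ of kind (1) at port $y+2$. Its nests have sizes
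\[
d+2,\quad m-d-2,\quad\lambda,\quad m+2-\lambda,\quad d+2,\quad m-d-2,\qquad\text{with }\lambda\in\{d+2,d+4\}.
\]
The first nests of $W$ and $U_y$ both end at the first hub; exchange them. The last nests of $W$ and $V_y$ both start at the third hub; exchange them too. Different $y\in Y$ involve different tracks.

Now $U_y$ and $V_y$ both enter and leave at port $y+2$, and each still has one loop. The lead of $U_y$ is at least $(d+2)/2$, so it fits $(y+2,\text{early})$. The tail of $V_y$ is at least $(m-d-2)/2>(k-y-2)/2$, so it fits $(y+2,\text{late})$. The new $W$ enters and leaves at port $y$, and its nests have sizes
\[
d,\quad m-d-2,\quad\lambda,\quad m+2-\lambda,\quad d+2,\quad m-d.
\]
With $\theta=(\lambda-d)/2\in\{1,2\}$, its three loops are placed as follows.
\[
\begin{array}{c|c|c|c}
&\text{lead}&\text{distances between loops}&\text{tail}\\\hline
d\text{ odd}&d/2&m-2+\theta,\quad m+3-\theta&m+1-d/2\\
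d\text{ even}&(m+d)/2-1&m+\theta,\quad m+3-\theta&(m-d)/2
\end{array}
\]
Since $m\geq k+2$, $d\geq y$, and $m-d\geq k+1-y$, it fits $(y,\text{early})$ if $d$ is odd and $(y,\text{late})$ if $d$ is even.

For either value of $\eps$, every cover now leaves at the port where it entered, and it remains to assign the roles. A port outside $A$ has one track of kind (1) for each role. A port in $A$ has two covers, of which exactly one begins with a ladder and exactly one ends with a ladder. If these are the same cover, then it is of kind (2) and takes the role that the other leaves free. If not, they are of kinds (4) and (3), and they take the late and the early role, respectively.
\end{proof}

\section{The Orders $3k+4$ and $3k+5$}\label{sec:tight}

At these orders, three vertices of one color have almost no room to move. We keep the ladders at three points, but replace the nests between them by a decomposition that gives more control over the loops. Half of that decomposition comes from a familiar device (see Stern and Lenz \cite{SL}): color two copies of a graph alike, and join corresponding vertices in their missing color.

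\begin{prop}\label{prop:clique}
Let $r\geq2$. The complete graph with loops on $\{1^\pm,\dots,r^\pm,z\}$ can be partitioned into covers $S_0,\dots,S_r,T_1,\dots,T_r$ of its vertex set, each with one loop, as follows.
\begin{itemize}
\item The loop of $T_a$ is at $a^+$. The loop of $S_c$ is at $(c+1)^-$ if $c<r$, and at $z$ if $c=r$.
\item Each $S_c$ is the union of a loopless cover $S_c'$ of $\{1^\pm,\dots,c^\pm\}$ and a cover $S_c''$ of the other vertices.
\item If $r\geq3$, then $1^+z,\,2^-r^-\in S_0$ and $1^+r^+\in S_r$. We may also require either {\rm(i)} $1^-2^+,\,r^-1^+\in T_r$, or {\rm(ii)} $(r-1)^-r^+\in T_1$.
\end{itemize}
\end{prop}

\begin{proof}
For each $1\leq a\leq b\leq r+1$ with $a+b\equiv c+1\pmod{r+1}$, put into $S_c$ the edges $a^+b^+$ and $a^-b^-$ if $a<b\leq r$; the edge $a^+a^-$ if $a=b\leq r$; the edge $a^+z$ and the loop at $a^-$ if $a<b=r+1$; and the loop at $z$ if $a=b=r+1$. Either $a+b=c+1$ and $a,b\leq c$, or $a+b=c+r+2$ and $a,b>c$. This gives all the statements about the $S_c$.

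What remains are the edges $a^-b^+$ with $a\neq b$, the edges $a^-z$, and the loops at the $b^+$. Replacing each of these loops by an edge to a new vertex $\infty$ gives an $r$-regular bipartite graph. K\H{o}nig's theorem provides the $T_a$, and any one perfect matching may be prescribed. For (i), prescribe $\infty r^+$, $r^-1^+$, $(r-1)^-z$, and $a^-(a+1)^+$ for $a\leq r-2$. For (ii), prescribe $\infty1^+$, $r^-z$, and $a^-(a+1)^+$ for $a\leq r-1$.
\end{proof}

\begin{proof}[Proof (of Lemma \ref{lm:tight})]
Split $\Z_n$ into consecutive intervals $I_1,I_2,I_3$ of odd sizes $n_1,n_2,n_3\geq k$, with indices modulo $3$. Number the positions in each interval from $1$. Let $\mu_i$ be the point between $I_i$ and $I_{i+1}$. The $d$-ladders at these points, for $1\leq d\leq k$, partition the edges between different intervals. Inside each interval we apply Proposition \ref{prop:clique}, and we will discard the few pairs that are not edges.

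Suppose that $(c_1,c_2,c_3)$ satisfies $n_i-2c_i+2c_{i+2}=n_{i+1}$ for all $i$, and that $S'_{c_i}$ covers the first $2c_i$ positions of $I_i$. For each $i$ we then obtain a class with one loop from
\begin{equation}\label{eq:bulk}
S'_{c_i}\text{ in }I_i,\quad\text{the }(n_i-2c_i)\text{-ladder at }\mu_i,\quad\text{the }2c_{i+2}\text{-ladder at }\mu_{i+1},\quad S''_{c_{i+2}}\text{ in }I_{i+2}.
\end{equation}
Below, $B(d_1,d_2,d_3)$ is the union of the $d_i$-ladders at the points $\mu_i$, where a $0$-ladder is empty.

\medskip\noindent\emph{Case 1: $k=2s$ and $n=3k+5$.} Use the following sizes and orders of vertices, with option (i) in $I_3$.
\[
\begin{array}{c|c|c|l}
&\text{size}&r&\text{order}\\\hline
I_1&k+1&s&(a^-,a^+)_{a=1}^{s},\ z\\
I_2&k+1&s&(a^+,a^-)_{a=1}^{s},\ z\\
I_3&k+3&s+1&1^+,2^-,2^+,1^-,\ (a^+,a^-)_{a=3}^{s},\ r^+,z,r^-
\end{array}
\]
Form the classes \eqref{eq:bulk} for $(c,c-1,c)$ with $2\leq c\leq s$. The unused ladders are those in $B(k-1,2,2)$ and $B(k,1,1)$.

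The nonedges inside the intervals are the pairs of positions $\{1,k+2\}$, $\{2,k+3\}$, and $\{1,k+3\}$ of $I_3$. The first two lie in $S_0$, and the rest of this $S_0$ forms a class with $B(k-1,2,2)$. The third lies in $T_r$, and the rest of this $T_r$ forms a class with $B(k,1,1)$. Both classes have one loop.

Each interval has $s+2$ covers left. We combine them into classes with one cover from each interval. Listed by the positions of their loops in $(I_1,I_2,I_3)$, these classes are
\[
(1,1,1),\quad(2,2,2),\quad(3,3,3),\quad(2a,2a+1,2a+1)\ \ (2\leq a\leq s-1),\quad(k,k+1,k+2).
\]
Each triple $(x_1,x_2,x_3)$ has $x_1\leq x_2\leq x_3\leq x_1+2$, so its loops are at least $k+1$ apart.

\medskip\noindent\emph{Case 2: $k=2s+1$ and $n=3k+4$.} Use the following sizes and orders, with option (ii) in $I_2$ and option (i) in $I_3$.
\[
\begin{array}{c|c|c|l}
&\text{size}&r&\text{order}\\\hline
I_1&k&s&(a^-,a^+)_{a=1}^{s},\ z\\
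I_2&k+2&s+1&(a^+,a^-)_{a=1}^{s-1},\ s^+,z,r^-,s^-,r^+\\
I_3&k+2&s+1&1^+,1^-,2^+,2^-,\ (a^-,a^+)_{a=3}^{s},\ r^+,z,r^-
\end{array}
\]
Form the classes \eqref{eq:bulk} for $(c,c,c+1)$ with $1\leq c\leq s-1$. The unused ladders have $d\in\{1,k-1,k\}$ at $\mu_1$ and $\mu_3$, and $d\in\{1,2,3\}$ at $\mu_2$.

The nonedges are the pair of positions $\{1,k+2\}$ in $I_2$, which lies in $S_r$, and the same pair in $I_3$, which lies in $T_r$. Discard both. Then form four classes, each with one loop:
\begin{itemize}
\item $B(k-1,3,1)$, and $T_r$ of $I_3$ without its edge between positions $2$ and $3$;
\item $B(1,1,k-1)$, that edge, and $S_r$ of $I_2$;
\item $B(0,2,k)$, and $T_1$ of $I_2$ without its edge between positions $k+1$ and $k+2$;
\item $B(k,0,0)$, that edge, and $T_2$ of $I_3$.
\end{itemize}
Again each interval has $s+2$ covers left. Combine them so that the loops are at positions
\[
(1,2,1),\qquad(2a,2a+1,2a)\ \ (1\leq a\leq s),\qquad(k,k+2,k+1).
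\]
In each of these classes the distances between loops are $k+1,k+1,k+2$ in some order.
\end{proof}

\section{Small Even Orders and the Type 2 Graphs}\label{sec:even}

Let $n=2N$ and $L=2s+1$. For $x\in\Z_N$, let $D_x$ be the union of the nests on $[2x,2x+L]$ and $[2x+L,2x+2L]$. Its loops are at the vertices $2x+s+1$ and $2x+s+1+L$. The sets $D_x$ partition the loops and the edges of even length.

It suffices to find disjoint classes that contain all loops and all edges of even length. The remaining edges then have odd length and form a regular bipartite graph, and K\H{o}nig's theorem completes the coloring.

\begin{proof}[Proof (of Lemma \ref{lm:even})]
We first build disjoint covers $C_x$ of $\Z_n$ that contain all the $D_x$, filling the gaps with nests of even size.

In case (a), $w=N-L$ is odd and $1\leq w\leq k$. For $x\in\Z_N$, let $C_x$ consist of $D_x$ followed by nests of sizes $w+1$ and $w-1$. The centers of these two nests differ by the odd number $w$, so all $2N$ centers are distinct.

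In case (b), $N=2g+1$. Put $w=g-L$, so that $\kappa\leq w\leq s-1$. For $1\leq x\leq g$, let $C_x$ consist of $D_x$, a nest of size $2w$, $D_{x+g}$, and a nest of size $2w+2$, in this order. The last cover $C_0$ contains $D_0$ and must fill $[2L,n]$, an interval of length $2\Lambda$ with $\Lambda=g+w+1$. Measured from $2L$ and taken modulo $n$, the centers used so far are
\[
w+2,\ w+4,\ \dots,\ 2\Lambda-w-2\qquad\text{and}\qquad2\Lambda-w+1,\ 2\Lambda-w+3,\ \dots,\ n+w-1.
\]
They are distinct. Place a nest of size $2w$ at each end of $[2L,n]$, with the unused centers $w$ and $2\Lambda-w$. The middle has length $2\Lambda-4w=4(s+1)$. Fill it with nests of size $2$ if $w$ is even, and of size $4$ if $w$ is odd. Their centers have the parity of $w+1$ and lie between $w$ and $2\Lambda-w$, so they too are unused.

If $k$ is even, then $L=k+1$, the covers $C_x$ are classes, and we are done. Let $k$ be odd. Then $L=k$ and $w\geq1$, and we must move the loops apart.

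Suppose first that $n=4k$ and $s$ is even. In $C_0$, replace the loop at $k+s+1$ and the edge $\{2k+s+1,2k+s+2\}$ by the edge $\{k+s+1,2k+s+1\}$ and the loop at $2k+s+2$. Make the same change, translated by $2x$, in each $C_x$. The new edges have length $k$ and even left ends, while the edges of length $k$ already used have odd left ends. Every loop is still used once, and the two loops of $C_x$ are now $2k-1$ apart. So we have the required classes.

In all other cases, let $P$ be the perfect matching formed by the edges of length $k$ whose left end has the parity of $s+1$. No $C_x$ meets $P$. Indeed, an edge of length $k$ is used only if $n=4k$, and then its left end is odd while $s+1$ is even. By K\H{o}nig's theorem, we can extend the $C_x$ and $P$ to a partition into $q$ covers of $\Z_n$.

Let $Z_y=\{2y+s,2y+s+1\}$ for $y\in\Z_N$. The two vertices of $Z_y$ have the same closed neighborhood in $C_n^k-P$, so exchanging them is an automorphism of that graph. For $X\subseteq\Z_N$, let $\pi_X$ make this exchange for every $y\in X$. Apply $\pi_X$ to all the covers other than $P$.

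Put $\xi_y=|X\cap\{y,y+s+1\}|$. The loops of $D_y$ lie in $Z_y$ and $Z_{y+s+1}$, and their distance becomes $k+\xi_y$. Now suppose that the gap after $D_x$ in its cover has length $2w_x$, and put $y=x+s+1$. The loops on the two sides of this gap lie in $Z_y$ and $Z_{y+s+w_x}$. If $w_x\geq2$, they remain at least $k+2$ apart. If $w_x=1$, their distance becomes $k+2-\xi_y$, and we call $y$ \emph{tight}. We therefore need $\xi_y\geq1$ for all $y$, with equality for tight $y$.
\begin{itemize}
\item If $w\geq2$, no $y$ is tight. Take $X=\Z_N$.
\item If $w=1$ in case (a), then $N=2s+2$. Take $X=\{0,\dots,s\}$.
\item If $w=1$ in case (b), there are $g+1\geq s+1$ consecutive residues that are not tight. So each cycle of $y\mapsto y+s+1$ contains such a residue $y_0$. Put every second element of the cycle into $X$, starting with $y_0+s+1$.\qedhere
\end{itemize}
\end{proof}

The Type 2 graphs are obtained from even orders by deleting a vertex.

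\begin{proof}[Proof (of Lemma \ref{lm:two})]
If $n=2k+3$, then $2k\geq3n/4$ and Theorem \ref{thm:HH} applies. Otherwise let $n+1=2N$, so that $k+3\leq N\leq(3k+3)/2$. We claim that $C_{2N}^k$ has a total coloring with $q$ colors in which vertices of equal color are at least $k+2$ apart.

If $N$ is odd, use the two-cell strip of length $2N$ from Section \ref{sec:tech}. Vertices of equal color are then exactly $N$ apart.

If $N$ is even, take the covers $C_x$ first constructed in case (a) above. Here $w$ is odd and at most $(k+1)/2+\kappa$, so $w\leq k-2$. Apply the permutation $\pi_{\Z_N}$ to these covers, whatever the parity of $k$. It permutes the loops and the edges of each even length. The edges of odd length in $C_x$ have length at most $w$, so their images have length at most $w+2\leq k$. The two loops of each cover are now separated by $L+2\geq k+2$ on one side and $2N-L-2\geq k+3$ on the other. K\H{o}nig's theorem completes the coloring and proves the claim.

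Delete the vertex $0$ and add the edges $\{-j,k+1-j\}$ for $1\leq j\leq k$. The result is $C_n^k$. The new edges form a matching and join vertices of different colors, so one more color suffices.
\end{proof}

\section{Conclusions}

Together with the classical results on cycles and complete graphs, Theorem \ref{thm:main} gives the total chromatic number of every power of a cycle. For $k\geq2$, the parity argument of Claim \ref{cm:lower} is the only obstruction to a noncomplete $C_n^k$ being Type 1.

We close with two questions. First, our colorings can use some colors on many more vertices than others. Can the color classes always be made to differ in size by at most one? Second, nests and ladders need every edge length from $1$ to $k$. Is there a comparable decomposition for circulant graphs whose set of lengths has gaps?

\appendix

\section{Casework for Lemma \ref{lm:spor}}

\subsection*{Case 1: $C_{30}^5$}

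Apply Section \ref{sec:tech} with $k=4$ and $30=3\cdot7+9$. The cells have lengths $7,7,7,9$, and all have $\eps=0$. We check that successive loops of a class are more than $5$ apart.

Each ladder covers at least $6$ vertices, so we need only consider two consecutive straight routes. By the assignment of roles in Proposition \ref{prop:three}, a late route is never followed directly by an early one. If the first nests of the two routes have sizes $\lambda$ and $\lambda'$, their loops are therefore at least $7+(\lambda'-\lambda)/2$ apart. This exceeds $5$, because $2\leq\lambda,\lambda'\leq5$.

So the nine classes of $C_{30}^4$ are also classes of $C_{30}^5$. The edges of length $5$ form $6$-cycles and take two more colors.

\subsection*{Case 2: $C_{31}^5$, $C_{37}^6$, and $C_{43}^7$}

For each length $d$, the table lists the left ends of three edges of that length. The entries are assembled from Skolem and hooked Skolem sequences. In each row, the edges form a matching $M$ that misses one vertex.
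\[
\begin{array}{c|ccccccc}
n&d=1&2&3&4&5&6&7\\\hline
31&7,18,27&1,13,21&2,11,22&6,16,26&4,12,24&&\\
37&4,16,28&1,12,25&7,19,31&9,20,33&6,18,30&2,15,26&\\
43&5,19,33&11,24,39&1,14,29&8,23,36&2,16,30&9,22,37&3,18,31
\end{array}
\]
Give one color to $M$ and the missed vertex. Since $n$ is prime, the edges of length $d$ form a Hamiltonian cycle. Color its $n-3$ edges outside $M$ alternately, in cyclic order, with two colors reserved for $d$. Give each end of a length-$d$ edge of $M$ whichever of these two colors is missing there. The two ends of such an edge receive different colors.

Two length-$d$ edges of $M$ cannot conflict if their left ends are more than $k+d$ apart. The only other pairs are the following.
\[
\begin{array}{c|c|c|c|c}
n&d&\text{left ends }x,x'&\text{distance}&\text{steps of }+d\text{ from }x\text{ to }x'\\\hline
31&5&12,\ 4&8&17\\
37&6&26,\ 15&11&29\\
43&6&22,\ 9&13&5\\
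43&7&31,\ 18&13&35
\end{array}
\]
In each row the number of steps is odd, and the walk avoids the third length-$d$ edge of $M$. Hence $x$ and $x'$ share one color, and $x+d$ and $x'+d$ share the other. The distance exceeds $k$ in each row, so the coloring is proper. \qed

\end{document}
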